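\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\title{A Two-Point Proof of the Liouville Theorem\\
for the Real $k$-Hessian Equation\\
with Quadratic Lower Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Hu and Jiao proved that a smooth entire solution of $\sigma_k(D^2u)=1$ with positive quadratic lower growth is a quadratic polynomial. We give a short proof of this theorem, and of the interior $C^2$ estimate behind it, for all $2\le k\le n$. A second derivative test for a function of two points separates the level sets of $u$, with no analysis of the distance function. The one algebraic lemma that is needed follows directly from G\aa rding's inequality.
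\end{abstract}

\section{Introduction}

This paper concerns smooth solutions of
\begin{equation}\label{eq:pde}
\sigma_k(D^2u)=1,\qquad 2\le k\le n,
\end{equation}
where $\sigma_j$ is the elementary symmetric polynomial of degree $j$ in the eigenvalues. By convention $\sigma_0=1$, and $\sigma_j$ vanishes on $\R^m$ for $j>m$. The G\aa rding cones are
\[
\G_j^{(m)}=\{\lambda\in\R^m:\ \sigma_1(\lambda)>0,\dots,\sigma_j(\lambda)>0\}.
\]
We drop the superscript when the dimension is clear, and use the same symbol for the symmetric matrices with eigenvalues in the cone. A function is \emph{admissible} if its Hessian lies in $\G_k$ everywhere.

The growth hypothesis is
\begin{equation}\label{eq:lower}
u(x)\ge b|x|^2-B,\qquad b>0,\quad B\ge0.
\end{equation}
For large $R$, it confines $\{u<R^2\}$ to a ball of radius comparable to $R$. The difficulty is to show that the level sets $\{u=R^2\}$ and $\{u=2R^2\}$ are also at distance comparable to $R$. Once this is known, classical interior estimates apply.

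\subsection{Earlier rigidity results}

Under \eqref{eq:lower}, entire solutions were shown to be quadratic by Bao, Chen, Guan, and Ji \cite{BCGJ} when they are strictly convex. Li, Ren, and Wang \cite{LRW} needed only $D^2u\in\G_{k+1}$, and Chu and Dinew \cite{CD} needed only admissibility and a lower bound for $\sigma_{k+1}$.

Wang and Bao \cite{WB} treated admissible solutions that also have a quadratic upper bound. They used the interior estimates of Chou and Wang \cite{CW}. Bin Wang \cite{BW} dispensed with the upper bound when $2k>n$. For the analogous question about the complex Monge--Amp\`ere equation, see Hu and Sheng \cite{HS}.

Hu and Jiao \cite{HJ} settled the general case, and theirs is the only earlier proof for all $k$ and $n$ that we know. They separate the level sets with a barrier built from a power of the distance to the boundary. This requires the Hessian of the distance function off the cut locus, semiconvexity, the decomposition of a matrix-valued measure, and mollification. The barrier is admissible by two algebraic lemmas, the second of which is reduced to the first through the roots of an auxiliary polynomial.

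\subsection{The main results}

We reprove the following theorem, which is \cite[Theorem 1.1]{HJ}. Admissibility is not assumed.

\begin{theorem}[Liouville theorem]\label{thm:main}
Let $2\le k\le n$. If $u\in C^\infty(\R^n)$ satisfies \eqref{eq:pde} and \eqref{eq:lower} on $\R^n$, then
\[
u(x)=\tfrac12x^TAx+\ell\cdot x+c
\]
for some $\ell\in\R^n$, $c\in\R$, and a symmetric matrix $A$ with $\sigma_k(A)=1$ and $A\ge2bI$.
\end{theorem}

It follows from a local statement, which contains \cite[Theorem 1.2 and Lemma 6.2]{HJ}.

\begin{theorem}[Interior $C^2$ estimate]\label{thm:interior}
Let $2\le k\le n$. Suppose that $u\in C^\infty(B_R)$ satisfies \eqref{eq:pde} and \eqref{eq:lower} on $B_R$, with $u(0)=0$ and $B\le bR^2/2$. Then $u$ is admissible, and
\begin{equation}\label{eq:interior}
R^{-2}|u|+R^{-1}|Du|+|D^2u|\le C\qquad\text{in }B_{\rho R},
\end{equation}
where $\rho\in(0,1)$ and $C$ depend only on $n$, $k$, and $b$.
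\end{theorem}

\begin{remark}
The versions for viscosity solutions and for Trudinger's weak solutions are deduced in \cite[Sections 6 and 7]{HJ} from these two smooth statements, by approximation. That deduction applies unchanged, and we do not repeat it.
\end{remark}

The proof differs from \cite{HJ} at its two main steps. First, we never differentiate the distance function. On a sublevel set $\Omega=\{u<t\}$ we maximize
\[
t-u(x)+\eps|x|^2-K|x-y|^\alpha,\qquad x\in\overline\Omega,\quad y\in\partial\Omega.
\]
This function is twice differentiable at the relevant maximum. One second variation then rules out focal points and bounds $D^2u(x)$ from below. Whether $x$ lies in the cut locus plays no role.

Second, we prove the required cone inequality directly, for all $k$ at once. The point is that certain weights lie in $[0,1]$ and have sum at most $k-1$. This replaces both algebraic lemmas of \cite{HJ}. It gives a smaller H\"older exponent, but any positive exponent suffices.

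Several ideas are borrowed. The boundary estimate, the combination of a distance power with a small quadratic, and the form of the cone inequality come from \cite{HJ}. For $k=2$, our algebraic argument is close to their Lemma A.1. Doubling the variables with the penalty $|x-y|^\alpha$ is the method of Ishii and Lions \cite{IL}, and optimizing the directions of variation is a familiar feature of multi-point estimates \cite{An}. Two-point functions have also been used recently for global gradient bounds for Hessian equations \cite{Lyu,RW}. The final steps follow \cite{WB,HJ}. As in those papers, we quote the Chou--Wang and Evans--Krylov estimates. No result of \cite{HJ} is used in the proofs.

\subsection{Organization of the paper}

The two-point argument occupies Section~\ref{sec:boundary}. Theorem~\ref{thm:interior} is proved in Section~\ref{sec:interior}, and Theorem~\ref{thm:main} in Section~\ref{sec:liouville}. The cone inequality is proved in Appendix~\ref{sec:algebra}.

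\section{A boundary estimate on sublevel sets}\label{sec:boundary}

We use three standard facts about the cones; see \cite{Ga,CNS,Wang}. Here $(\lambda|i)$ is the vector $\lambda$ with its $i$-th entry deleted.
\begin{itemize}
\item[(G1)] The cone $\G_j$ is convex and is a connected component of $\{\sigma_j>0\}$. On it, $\sigma_j^{1/j}$ is concave and has a positive definite derivative matrix. Adding a positive semidefinite matrix preserves $\G_j$ and does not decrease $\sigma_j$.
\item[(G2)] For $j\ge2$, the restriction of $H\in\G_j$ to a hyperplane lies in $\G_{j-1}$. In particular, $\lambda\in\G_j$ implies $(\lambda|i)\in\G_{j-1}$.
\item[(G3)] (G\aa rding's inequality.) If $a,\mu\in\G_j$, then $\sum_i a_i\,\sigma_{j-1}(\mu|i)\ge0$.
\end{itemize}
Throughout the paper,
\[
\alpha=\frac1{kn}\le\frac14.
\]

\begin{proposition}[Boundary estimate]\label{prop:boundary}
Let $u\in C^2(B_1)$ be admissible, with $\sigma_k(D^2u)\le1$. Suppose that $\Omega=\{u<t\}$ is nonempty and has compact closure in $B_1$. Then
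\begin{equation}\label{eq:boundary}
t-u(x)\le(kn+1)\dist(x,\partial\Omega)^{\alpha/k}\qquad(x\in\Omega).
\end{equation}
\end{proposition}

The proof has three steps.

\subsection{Double the variables}

For $\eps>0$, define
\[
\Phi(x,y)=t-u(x)+\eps|x|^2-\alpha^{-1}\eps^{1-k}|x-y|^\alpha
\qquad\text{on }\overline\Omega\times\partial\Omega.
\]
It suffices to show that $\Phi\le\eps$ for every $\eps>0$. Indeed, \eqref{eq:boundary} then follows by taking for $y$ a boundary point nearest to $x$ and setting $\eps=|x-y|^{\alpha/k}$.

Suppose instead that the maximum of $\Phi$ exceeds $\eps$, and let it be attained at $(x,y)$. Since $u=t$ on $\partial\Omega$, we have $x\in\Omega$. The point $y$ minimizes the distance from $x$ to $\partial\Omega$. Hence $r=|x-y|$ satisfies $B_r(x)\subset\Omega$ and $0<r\le1$.

Rotate the coordinates so that $y-x=re_n$. In $B_r(x)$ we have $\Delta u>0$ and $u<u(y)$, so Hopf's lemma shows that $Du(y)$ is a positive multiple of $e_n$. After a further rotation of $e_n^\perp$, the boundary near $y$ is therefore a $C^2$ graph
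\[
\{y+(\xi,h(\xi)):\ \xi\in\R^{n-1}\text{ small}\},\qquad
h(\xi)=-\frac1{2r}\sum_{i<n}a_i\xi_i^2+o(|\xi|^2).
\]
The numbers $a_i$ are the eigenvalues of $r|Du(y)|^{-1}D^2u(y)$ restricted to $e_n^\perp$. By (G2),
\begin{equation}\label{eq:a}
a=(a_1,\dots,a_{n-1})\in\G_{k-1}^{(n-1)}.
\end{equation}

\subsection{Take the second variation}

Given $\eta\in\R^n$ and $\xi\in\R^{n-1}$, move the two points along
\[
x_s=x+s\eta,\qquad y_s=y+(s\xi,h(s\xi))\in\partial\Omega.
\]
Their distance is
\[
|y_s-x_s|=r-s\eta_n+\frac{s^2}{2r}\sum_{i<n}\bigl[(\xi_i-\eta_i)^2-a_i\xi_i^2\bigr]+o(s^2).
\]
The second derivative of $\Phi(x_s,y_s)$ at $s=0$ is nonpositive. With $L=\eps^{1-k}r^{\alpha-2}$, this reads
\begin{equation}\label{eq:variation}
\eta^TD^2u(x)\eta\ge2\eps|\eta|^2
+L\Bigl(\sum_{i<n}\bigl[a_i\xi_i^2-(\xi_i-\eta_i)^2\bigr]+(1-\alpha)\eta_n^2\Bigr).
\end{equation}

Take $\eta=e_i$ and $\xi=\tau e_i$ with $i<n$. Then \eqref{eq:variation} bounds $(a_i-1)\tau^2+2\tau-1$ from above for all $\tau$, which forces $a_i<1$.

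Now let $\eta$ be arbitrary, and choose $\xi_i=\eta_i/(1-a_i)$. The $i$-th bracket in \eqref{eq:variation} becomes $a_i\eta_i^2/(1-a_i)$. Thus
\begin{equation}\label{eq:hessian-lower}
D^2u(x)\ge2\eps I+L\diag(\lambda),\qquad
\lambda=\Bigl(\frac{a_1}{1-a_1},\dots,\frac{a_{n-1}}{1-a_{n-1}},\,1-\alpha\Bigr).
\end{equation}

\subsection{Contradict the equation}

By \eqref{eq:a} and Lemma~\ref{lem:cone}, we have $\lambda\in\G_k$ and $\sigma_1(\lambda)>1-\alpha$. Apply (G1) to \eqref{eq:hessian-lower} and expand:
\[
\sigma_k(D^2u(x))\ge\sum_{j=0}^k\binom{n-j}{k-j}(2\eps)^{k-j}L^j\sigma_j(\lambda)
\ge(2\eps)^{k-1}L\,\sigma_1(\lambda).
\]
Since $r\le1$, we have $L\ge\eps^{1-k}$. The right side is therefore at least $2^{k-1}(1-\alpha)\ge3/2$, contrary to $\sigma_k(D^2u)\le1$. This proves Proposition~\ref{prop:boundary}.\qed

\section{Proof of the interior estimate}\label{sec:interior}

We quote two estimates of Chou and Wang for a smooth admissible solution $w$ of \eqref{eq:pde}.
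\begin{itemize}
\item[(CW1)] \cite[Theorem 3.2]{CW} If $w$ is defined on $B_r(z)$ and $|w|\le M$ there, then $|Dw(z)|\le C(n,k,r,M)$.
\item[(CW2)] \cite[Theorem 1.5]{CW} Let $V$ be a bounded smooth domain whose boundary has principal curvatures in $\G_{k-1}$. If $w\in C^\infty(\overline V)$, $w=0$ on $\partial V$, and $|w|+|Dw|\le M$, then $w^4|D^2w|\le C(n,k,M)$ in $V$.
\end{itemize}

Let $u$ be as in Theorem~\ref{thm:interior}. Replacing $u$ by $R^{-2}u(R\,\cdot)$, we may assume that
\begin{equation}\label{eq:normalized}
R=1,\qquad u(0)=0,\qquad u(x)\ge b|x|^2-\frac b2.
\end{equation}

\subsection{Check admissibility}

By \eqref{eq:normalized}, the set $\Omega=\{u<b/4\}$ contains the origin and lies in $B_{\sqrt3/2}$. Hence $u$ has an interior minimum. There $D^2u\ge0$ and $\sigma_k(D^2u)=1$, so at least $k$ eigenvalues are positive and $D^2u\in\G_k$. The image $D^2u(B_1)$ is a connected subset of $\{\sigma_k>0\}$. By (G1), all of it lies in $\G_k$.

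\subsection{Bound the derivatives}

Apply Proposition~\ref{prop:boundary} with $t=b/4$. It shows that
\[
u(x)\le\frac b8\quad\Longrightarrow\quad B_\gamma(x)\subset\Omega,
\qquad\text{where }\gamma=\Bigl(\frac{b}{8(kn+1)}\Bigr)^{k/\alpha}.
\]
Since $|u|\le b/2$ on $\Omega$, (CW1) gives a constant $C_1=C_1(n,k,b)\ge b$ such that
\begin{equation}\label{eq:gradient}
|Du|\le C_1\qquad\text{on }\{u\le b/8\}.
\end{equation}
Put $\rho=b/(32C_1)$. Along a ray from the origin, \eqref{eq:gradient} gives $u(x)\le C_1|x|$ until $u$ first reaches $b/8$. This cannot happen within $B_\rho$, and so $u\le b/32$ on $B_\rho$.

By Sard's theorem, $u$ has a regular value $t'\in(b/16,b/8)$. Let $V$ be the component of $\{u<t'\}$ that contains $B_\rho$. Its boundary is smooth and, by (G2), has principal curvatures in $\G_{k-1}$. In view of \eqref{eq:gradient}, we may apply (CW2) to $w=u-t'$ with $M=b+C_1$. Since $|w|\ge b/32$ on $B_\rho$, this bounds $|D^2u|$ there in terms of $n$, $k$, and $b$. Together with the bounds for $u$ and $Du$, this proves Theorem~\ref{thm:interior}.\qed

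\section{Proof of the Liouville theorem}\label{sec:liouville}

Let $u$ be as in Theorem~\ref{thm:main}. The function $u-u(0)$ satisfies \eqref{eq:lower} with $B+u(0)\ge0$ in place of $B$, so Theorem~\ref{thm:interior} applies to it on every large ball. Thus $u$ is admissible and $D^2u$ is bounded on $\R^n$.

Because $\sigma_k$ vanishes on $\partial\G_k$, the closure $\mathcal K$ of $D^2u(\R^n)$ is a compact subset of $\G_k$. Write $F=\sigma_k^{1/k}$, let $(F^{ij})$ be its derivative matrix, and set
\[
G(H)=\min_{P\in\mathcal K}\sum_{i,j}F^{ij}(P)H_{ij}.
\]
This operator is concave and uniformly elliptic on all symmetric matrices. Since $F$ is concave and homogeneous of degree one, $G=F$ on $\mathcal K$. Hence $G(D^2u)=1$.

The Evans--Krylov theorem \cite[Chapter 6]{CC} provides $\zeta\in(0,1)$ and $C$, depending only on $n$ and the ellipticity constants, such that smooth solutions of $G(D^2w)=1$ in $B_1$ satisfy
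\[
[D^2w]_{C^\zeta(B_{1/2})}\le C\bigl(1+\|w\|_{C^2(B_1)}\bigr).
\]
By Taylor's formula, the solutions $w=R^{-2}u(R\,\cdot)$ are bounded in $C^2(B_1)$ uniformly for $R\ge1$. Consequently $[D^2u]_{C^\zeta(B_{R/2})}=O(R^{-\zeta})$ as $R\to\infty$, and $D^2u$ is a constant matrix $A$.

So $u$ is quadratic, with $\sigma_k(A)=1$. Dividing \eqref{eq:lower} by $|x|^2$ and letting $x\to\infty$ along rays gives $A\ge2bI$. This proves Theorem~\ref{thm:main}.\qed

\appendix
\section{An algebraic lemma}\label{sec:algebra}

The following is a form of \cite[Lemma A.2]{HJ} with a weaker constant.

\begin{lemma}[A cone inequality]\label{lem:cone}
Let $2\le k\le n$, and let $a\in\G_{k-1}^{(n-1)}$ have all entries less than $1$. Put $\mu_i=a_i/(1-a_i)$. Then
\[
\mu\in\G_{k-1}^{(n-1)}\qquad\text{and}\qquad
\Bigl(\mu,\,1-\frac1{kn}\Bigr)\in\G_k^{(n)}.
\]
\end{lemma}

\begin{proof}
Order the entries so that $a_1\ge\dots\ge a_{n-1}$. The numbers $1+\mu_i=1/(1-a_i)$ are then positive and nonincreasing, and
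\[
\mu_i^2=(\mu_i-a_i)(1+\mu_i).
\]
In particular $\mu_i\ge a_i$, so $\mu\in\G_{k-1}$ by (G1). Define the weights
\[
z_i=(\mu_i-a_i)\,\frac{\sigma_{k-2}(\mu|i)}{\sigma_{k-1}(\mu)}\ge0.
\]
Lowering the single entry $\mu_i$ to $a_i$ multiplies $\sigma_{k-1}(\mu)$ by $1-z_i$. The new vector still dominates $a$ entrywise, so it lies in $\G_{k-1}$, and hence $z_i<1$. Euler's identity $\sum_i\mu_i\sigma_{k-2}(\mu|i)=(k-1)\sigma_{k-1}(\mu)$ and (G3) give $\sum_iz_i\le k-1$.

With such weights, $\sum_iz_i(1+\mu_i)$ is at most the sum of the $k-1$ largest numbers $1+\mu_i$. The identity $\sum_i\mu_i^2\sigma_{k-2}(\mu|i)=\sigma_1(\mu)\sigma_{k-1}(\mu)-k\sigma_k(\mu)$ therefore yields
\begin{equation}\label{eq:quotient}
\frac{k\,\sigma_k(\mu)}{\sigma_{k-1}(\mu)}
=\sum_i\mu_i-\sum_iz_i(1+\mu_i)
\ge\sum_{i\ge k}\mu_i-(k-1).
\end{equation}

The last sum has $m=n-k$ terms. Deleting the first $k-2$ entries of $a$ and using (G2), we find $\sum_{i\ge k}a_i>-a_{k-1}>-1$. By the Cauchy--Schwarz inequality,
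\[
m^2\le\sum_{i\ge k}(1-a_i)\sum_{i\ge k}(1+\mu_i)
\le(m+1)\Bigl(m+\sum_{i\ge k}\mu_i\Bigr).
\]
Thus $\sum_{i\ge k}\mu_i\ge-1+\frac1{m+1}>-1+\frac1n$; this also holds when $m=0$.

Set $\theta=1-\frac1{kn}$. Then \eqref{eq:quotient} gives $\sigma_k(\mu)>-\theta\,\sigma_{k-1}(\mu)$. So $\sigma_j(\mu,\theta)=\sigma_j(\mu)+\theta\,\sigma_{j-1}(\mu)$ is positive for $j=k$. It is positive for $1\le j<k$ because $\mu\in\G_{k-1}$.
\end{proof}

\end{document}
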